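# The subexponential factor of the meander numbers cannot oscillate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the number of closed meanders with $2n$ crossings and $R$ their growth rate per crossing. The factor $m_n=M_nR^{-2n}$ is conjectured to decay like a power of $n$. We prove that $m_n\ge (m_{n'}/n')^C$ for all $n\le n'$, where $C$ is an absolute constant. A power-law lower bound for every $n$ is therefore equivalent to the same bound along a very sparse sequence, and also to a power-law lower bound on the singularity of the generating function. We do not prove these equivalent statements themselves. The proof cuts a meander along a random path and doubles each half. Its main step is a result on arbitrary permutations, which shows that a bounded number of such cuts can produce any size in a macroscopic interval.

## 1. Introduction

### 1.1. The problem

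A closed meander of order $n$ is a simple closed curve, the road, which crosses an infinite line, the river, at $2n$ points. Meanders are counted up to deformation, and their numbers $M_n=1,2,8,42,262,\dots$ also count the compact foldings of a closed polymer [1,2]. The sequence is supermultiplicative, so that $R=\lim M_n^{1/2n}$ exists and
$$m_n\equiv M_nR^{-2n}\le 1 .$$
Albert and Paterson [3] proved $11.380\le R^2\le 12.901$. Viewing meanders as a model of two-dimensional quantum gravity, Di Francesco, Golinelli and Guitter [2] conjectured that
$$m_n\sim \text{const}\cdot n^{-\alpha},\qquad \alpha=\frac{29+\sqrt{145}}{12}. \tag{1.1}$$

Two assertions are combined in (1.1). The gravitational argument predicts a power-law singularity for the generating function. To deduce the size of each coefficient, one must also know that $m_n$ does not oscillate. Ratio limit theorems, such as the recent ones of Argunov [4], only compare neighbouring sizes. Supermultiplicativity is not enough either: the sum of the positions of the nonzero binary digits of $n$, counted from $1$, is subadditive, of order $\log n$ at powers of two, and typically of order $(\log n)^2$. The same obstacle is familiar for lattice trees and polyominoes. There a power-law lower bound is known for infinitely many sizes, while the bound known for all sizes is $n^{-C\log n}$ [5,6]. Bui [6] removes the logarithm under the unproved assumption that consecutive ratios increase.

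The purpose of this paper is to remove this obstacle for meanders, unconditionally.

**Theorem.** *There is a constant $C$ such that, for all $1\le n\le n'$ with $n'\ge2$,*
$$m_n\ \ge\ \left(\frac{m_{n'}}{n'}\right)^{C}. \tag{1.2}$$

**Corollary.** *The following statements are equivalent.*

* *(a) For some $A$, one has $m_n\ge n^{-A}$ for all $n\ge 2$.*
* *(b) For some $A$, one has $m_n\ge n^{-A}$ along an increasing sequence with $n_{j+1}\le n_j^A$.*
* *(c) For some $k\ge0$, one has $\sum_n n^km_nt^n\ge (1-t)^{-1}$ for all $t<1$ close to $1$.*

*Moreover, a power-law lower bound for infinitely many $n$ implies one on a set of upper density one.*

This falls short of (1.1), and we do not prove (a). What we settle is the passage from the generating function, or from sparse sizes, to every size.

The paper is organized as follows. In Section 1.2 we code meanders by bipolar orientations. Section 2 introduces a random cut and derives a reflection inequality, which relates the number of meanders of one size to those of two other sizes. The difference between these two sizes is the imbalance of the cut. Section 3 is devoted to its law and contains the main new argument. The theorem and its corollary are deduced in Section 4, and Section 5 discusses what remains open. Two lemmas are proved in the appendices.

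We claim no originality for the coding, which combines 2-orientations [7,8] with Temperley's orientation of spanning trees [9], nor for the use of reflection positivity [10,11]. We prove what we need of both. Throughout, $c$ and $C$ are positive absolute constants whose values may change.

### 1.2. Meanders and bipolar orientations: reminders

A *plane bipolar map* is a planar map with an acyclic orientation having a single source and a single sink, both on the outer face. We draw its edges pointing upwards. Each inner face is bounded by two directed paths, its left and right sides, and so is the whole map. We call the map *odd* if all these sides have odd length and every nonzero in-degree or out-degree is odd. Let $\mathcal B_N$ be the set of odd maps with $N$ edges, and $b_N=|\mathcal B_N|$. It is empty for even $N$.

**Lemma 1.** *One has $b_{2n-1}=M_n$.*

*Proof.* We use the bijection of [7] (see also [8]) between plane bipolar maps with $N$ edges and rooted simple quadrangulations with $N$ inner faces carrying a *2-orientation*. This is an orientation of the inner edges in which inner vertices have out-degree $2$ and the four outer vertices have out-degree $0$. The vertices of the quadrangulation are the vertices and faces of the map, the outer face counting twice, and its inner faces are the edges of the map. At an inner vertex, the two outgoing edges separate either the incoming from the outgoing edges of a vertex of the map, or the two sides of a face.

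If all degrees of a quadrangulation are even, its edges can be coloured blue and red alternately around every vertex and face, uniquely so once the root edge is blue. The map is thus odd exactly when all degrees of the quadrangulation are even and

$(\ast)$ every inner vertex has one outgoing edge of each colour.

The dual of a coloured quadrangulation is a system of simple closed blue and red curves, in which only curves of different colours cross. Closing the river through infinity identifies meanders of order $n$ with the rooted systems having $2n$ crossings and one curve of each colour.

The quadrangulation of a meander is simple. Indeed, a double edge would give a closed curve meeting two distinct arcs of the meander. By parity, this curve misses the river or the road. All crossings then lie on one side of it, and the two arcs coincide.

The components of the red subgraph correspond to the regions cut out by the blue curves, and a region is a disk exactly when its component is a tree. For a meander there are two red trees, each containing one of the two red outer edges. Orienting each tree towards that edge, and doing the same for blue, gives the unique orientation satisfying $(\ast)$.

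Conversely, assume $(\ast)$. A red component with no outer vertex has as many edges as vertices, so it is not a tree. The regions cut out by the blue curves form a tree under adjacency, and its leaves are disks. Every leaf therefore contains a red outer edge. The two regions containing these edges are adjacent, so there is a single blue curve. The same holds for red. ∎

Joining the sink of an odd map to the source of another by an edge gives an odd map. This recovers $m_{n+n'}\ge m_nm_{n'}$. For odd $N$ we set
$$F(N)=-\log m_{(N+1)/2}=(N+1)\log R-\log b_N\ \ge 0 .$$

The edges of a plane bipolar map carry two partial orders. We write $u\prec v$, and say that $u$ is *below* $v$, if a directed path uses $u$ and then $v$. We write $u\lhd v$, and say that $u$ is *left of* $v$, if a dual path crossing edges from left to right crosses $u$ and then $v$. Two distinct edges are comparable in exactly one of these orders [12]. Consequently the edges can be drawn as points of the plane, with distinct abscissas and distinct ordinates, so that
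$$u\prec v\iff x_u<x_v,\ y_u<y_v,\qquad\qquad u\lhd v\iff x_u<x_v,\ y_u>y_v. \tag{1.3}$$
Maximal $\prec$-chains are the directed paths from the source to the sink, which we call *cuts*. Planar duality preserves $\mathcal B_N$ and exchanges the two orders.

## 2. Cutting and doubling

### 2.1. A random cut

Let $I$ be any finite set of points with distinct abscissas and ordinates, ordered by (1.3). Scan its points in uniformly random order, and keep a point if it is $\prec$-comparable with all points kept before. The result is a maximal $\prec$-chain $\gamma$. Every other point is either left of a point of $\gamma$ or right of one, and never both. The *imbalance* is
$$D(I)=\#\{\text{points left of }\gamma\}-\#\{\text{points right of }\gamma\}.$$
Exchanging the two orders defines a random maximal $\lhd$-chain. We denote by $D^*(I)$ the number of points below this chain minus the number above it.

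The construction is recursive. The first point $z$ is kept, and the points left or right of it are eliminated. The process then runs independently in two *parts*, formed by the points below $z$ and the points above $z$. Let $\mathrm{lft}(z)$, $\mathrm{rgt}(z)$, $\mathrm{bel}(z)$, $\mathrm{abv}(z)$ count the points in the four positions relative to $z$. Since $\mathrm{lft}(z)-\mathrm{rgt}(z)$ sums to zero over $z$, induction gives $\mathbb E\,D(I)=0$ and
$$\mathbb E[D(I)\mid z\text{ first}]=\mathrm{lft}(z)-\mathrm{rgt}(z)=\#\{u:x_u<x_z\}-\#\{u:y_u<y_z\}. \tag{2.1}$$
Likewise, $\mathbb E[D^*(I)\mid z\text{ first}]=\mathrm{bel}(z)-\mathrm{abv}(z)$.

### 2.2. The reflection inequality

A *half* is a plane bipolar map which satisfies the conditions for being odd, except possibly at the vertices of its right boundary. Its *word* lists the parities of the in-degrees and out-degrees of these vertices. Its *size* is twice its number of edges minus the length of its right boundary.

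Let $H\circ H'$ be the map obtained by gluing $H$ to the mirror image of $H'$ along their right boundaries. We call the glued path the *seam*. The map $H\circ H'$ is odd exactly when the two words agree, and this gives a bijection between pairs of halves with equal words and odd maps with a marked cut. If the halves have sizes $N+d$ and $N-d$, the map has $N$ edges and its seam has imbalance $d$.

Let $\pi(H,H')$ be the probability that the random cut of $H\circ H'$ is the seam, with $\pi(H,H')=0$ if the words differ. For a set $\mathcal A$ of halves, let $\mathcal A\circ\mathcal A$ be the set of odd maps obtained by gluing two of its members.

**Lemma 2.** *For finite sets $\mathcal A,\mathcal A'$ of halves,*
$$\sum_{H\in\mathcal A,\ H'\in\mathcal A'}\pi(H,H')\ \le\ \big(|\mathcal A\circ\mathcal A|\;|\mathcal A'\circ\mathcal A'|\big)^{1/2}. \tag{2.2}$$

*Proof.* Generate the scanning order by independent uniform times $t_e\in[0,1]$, and fix the times $t$ of the edges of the seam. For an edge $u$ off the seam, let $\sigma(u)$ be the least time of a seam edge which is $\lhd$-comparable with $u$. The random cut is the seam exactly when $t_u>\sigma(u)$ for all such $u$. A dual path crosses the seam only once, so $\sigma(u)$ depends only on $t$ and on the half containing $u$. Hence
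$$\pi(H,H')=\mathbf 1_{\{\text{equal words}\}}\int \Phi_H(t)\,\Phi_{H'}(t)\,dt,\qquad \Phi_H(t)=\prod_{u\in H\text{ off the seam}}(1-\sigma(u)).$$
The kernel $\pi$ is therefore positive semidefinite, and the Cauchy–Schwarz inequality applies. Finally, $\sum_{H,H'\in\mathcal A}\pi(H,H')\le|\mathcal A\circ\mathcal A|$, because the probabilities of the cuts of a given map add up to one. ∎

Taking all halves of sizes $N+d$ and $N-d$, we obtain
$$\sum_{B\in\mathcal B_N}\mathbb P_B(D=d)\ \le\ (b_{N+d}\,b_{N-d})^{1/2}. \tag{2.3}$$
By duality, the same holds for $D^*$. Let $p_N(d)$ be the average over $B\in\mathcal B_N$ of $\mathbb P_B(D=d)$, or of $\mathbb P_B(D^*=d)$. Since $F(N-d)\ge0$, we get
$$F(N+d)\ \le\ 2F(N)+2\log\frac1{p_N(d)}. \tag{2.4}$$

### 2.3. Reaching a smaller scale

Two successive reflections lead to a size of any prescribed order of magnitude.

**Lemma 3.** *For odd $N$ and $2\le k\le N$, there is an odd $N''\in[k/4,4k]$ with $F(N'')\le4F(N)+C\log N$.*

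*Proof.* In a map of $\mathcal B_N$, let $z$ be the edge with the $k$-th smallest abscissa, so that $\mathrm{lft}(z)+\mathrm{bel}(z)=k-1$. With probability $1/N$ it is scanned first. Given this, let $h\le k-1$ be the number of edges of the left half, cut included, which are left of $z$ or below $z$. The part below $z$ has mean imbalance zero, so $\mathbb E h\ge(k-1)/2$. Therefore $h\ge(k-1)/4$ with probability at least $1/3$.

The number $h$ depends only on the left half and on the position $i$ of $z$ along the cut. Indeed, a directed path which leaves this half can be rerouted along the cut. For given $i$ and $d$, let $\mathcal A$ consist of the halves of size $N'=N+d$ for which $(k-1)/4\le h\le k-1$, and let $\mathcal A'$ consist of all halves of size $N-d$. For some choice of $(i,d)$, the left side of (2.2) is at least $b_N/(6N^3)$. Hence
$$|\mathcal A\circ\mathcal A|\ \ge\ R^{N'+1}e^{-2F(N)}/(36N^6). \tag{2.5}$$

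In a map of $\mathcal A\circ\mathcal A$, the $i$-th edge $z$ of the seam satisfies
$$\mathrm{lft}(z)+\mathrm{rgt}(z)+\mathrm{bel}(z)\le 2(k-1),\qquad \mathrm{lft}(z)+\mathrm{rgt}(z)+2\,\mathrm{bel}(z)+1\ge k/2 .$$
Run the dual process, given that $z$ is scanned first. The quantity $N'+D^*$ is the length of the chain plus twice the number of edges below it. It is at most $4k$ by the first inequality, and has mean at least $k/2$ by the second. It is thus at least $k/4$ with probability at least $1/16$.

Some value $N''\in[k/4,4k]$ therefore has total probability at least $c\,|\mathcal A\circ\mathcal A|/N^2$, summed over the maps of $\mathcal B_{N'}$. The dual form of (2.3), together with (2.5), gives the claim. ∎

## 3. The law of the imbalance

Lemma 3 gives no control on the exact value of $N''$. This control comes from the following statement, in which maps play no role.

**Proposition 4.** *There are constants $K$ and $C$ with the following property. For every set $\mathcal P$ of $N\ge200$ points with distinct abscissas and ordinates, there are a number $x_0$ with $|x_0|\le CN$ and a sum $\Sigma$ of $3K$ independent variables, each distributed as $D(\mathcal P)$ or as $D^*(\mathcal P)$, such that*
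$$\mathbb P(|\Sigma-x|\le C)\ \ge\ N^{-C}\qquad\text{whenever }|x-x_0|\le N. \tag{3.1}$$

Both kinds of cut are needed, since $D=0$ when $\mathcal P$ is a $\prec$-chain. We shall find $O(\log N)$ independent parts, each able to adjust the imbalance over its own range of scales, so that these ranges leave no gap.

### 3.1. Boxes, units and pairs

A *box* is the intersection of $\mathcal P$ with an axis-parallel rectangle. For sets of points, $U\prec U'$ means that $u\prec u'$ for all $u\in U$ and $u'\in U'$, and similarly for $\lhd$.

Set $c_1=1/80000$. A nonempty box $U$ is *wide* if it contains six boxes forming a $\lhd$-chain, each with at least $c_1|U|$ points. It is *tall* if the same holds for $\prec$.

Every box with $m\ge200$ points is wide or tall. To see this, divide it into $200$ columns and $200$ rows with at most $m/100$ points each. The cells with at least $c_1m$ points carry more than half of the points, so they cannot be covered by $25$ rows and columns. By König's theorem, $26$ of them lie in distinct rows and columns. The Erdős–Szekeres theorem then gives a monotone chain of six.

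The next definitions involve two constants $c_2$ and $C_2$, fixed in Appendix A.

* A *vertical unit* is a triple of boxes $A\prec U\prec A'$ whose *core* $U$ is wide and *tight*. Tightness means the following. In the smallest box containing $A\cup A'$, at most $C_2|U|$ points have their abscissa within the range of abscissas of $U$, and likewise for ordinates.
* A *vertical pair* in a box $Z$ is a chain $A_1\prec U_1\prec A_1'\prec A_2\prec U_2\prec A_2'$ of boxes of $Z$ forming two vertical units, in which each of the six boxes has at least $c_2\max(|U_1|,|U_2|)^2/|Z|$ points. Its *weight* is $\min(|U_1|,|U_2|)$.

*Horizontal* units and pairs are defined by replacing $\prec$ with $\lhd$ and "wide" with "tall". Let $q(Z)$ be the largest weight of a pair of either kind in $Z$, with $q(Z)=1$ if there is none.

**Lemma 5.** *A wide box $U$ with $m$ points contains sets $S_1\lhd\dots\lhd S_\nu$ of $s$ points each, where*
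$$\nu\ge6,\qquad \nu s\ge cm,\qquad s\le C_3\,q(U)$$
*for an absolute constant $C_3$. The same holds for tall boxes, with $\prec$ in place of $\lhd$.*

In words, a fixed fraction of $U$ forms a monotone chain, down to the scale at which the first pair appears. The proof is in Appendix A.

### 3.2. Moving the first point

Let $U$ be a wide box with $m$ points. Let $I\supset U$ be a set in which at most $C_2m$ points lie within the range of abscissas of $U$, and likewise for ordinates. Generate the random chain of $I$ from a uniform point $z$ and an independent uniform order $\omega$ of $I$, by scanning $z$ first and then following $\omega$. Write $D_\omega(z)$ for the resulting imbalance.

For fixed $\omega$, we claim that
$$z\lhd z'\quad\Longrightarrow\quad D_\omega(z')-D_\omega(z)\ \ge\ 2\,\#\{u:z\lhd u\lhd z'\}. \tag{3.2}$$
Run the two processes together. Let $\Lambda$ and $P$ be the sets of points eliminated so far on the left and on the right in the run started at $z$. Let $\Lambda'$ and $P'$ be those for $z'$. Initially $\Lambda\subset\Lambda'$ and $P'\subset P$, and these inclusions persist. Indeed, a point $u$ kept in the first run is not in $P$, hence not in $P'$. In the second run it is thus either kept or already in $\Lambda'$. In both cases, all points left of $u$ then belong to $\Lambda'$. The other inclusion is symmetric. At the end, the difference of the imbalances is $|\Lambda'\setminus\Lambda|+|P\setminus P'|$, and every point between $z$ and $z'$ lies in both of these sets. This proves (3.2).

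Take the sets $S_i$ of Lemma 5, and fix $z_1\in S_1$ and $z_\nu\in S_\nu$. By (2.1), the nonnegative variable $D_\omega(z_\nu)-D_\omega(z_1)$ has mean at most $2C_2m$. Say that $I$ is *prepared* if this variable is at most $4C_2m$ and $z$ lies in some $S_i$ with $i$ even and $i<\nu$. This event has probability at least $cm/|I|$.

Condition on this event and on $\omega$, and let $V$ be the imbalance minus its conditional mean. The point $z$ is uniform in a union of $\lfloor(\nu-1)/2\rfloor\ge\nu/3\ge2$ sets of equal size. By (3.2), the values taken on $S_{2i}$ and on $S_{2j}$ differ by at least $2s|i-j|$, and all values lie between $D_\omega(z_1)$ and $D_\omega(z_\nu)$. There is thus an absolute constant $A_0$ such that
$$\mathbb EV=0,\qquad |V|\le A_0m,\qquad \mathbb EV^2\ge \frac{m^2}{A_0},\qquad \mathbb P(V\in J)\le \frac{A_0|J|}{m} \tag{3.3}$$
for every interval $J$ of length $|J|\ge s$. The same construction applies to $D^*$ when $U$ is tall.

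Sums of such variables can be steered with precision, as we show in Appendix B.

**Lemma 6.** *There is a constant $C_4$ such that, for every $M$, one can find $K$ and $c(M)>0$ with the following property. Let $V_1,\dots,V_K$ be independent and satisfy (3.3), and let $s\le w\le m$. Then*
$$\mathbb P\big(|V_1+\dots+V_K-x|\le C_4w\big)\ \ge\ c(M)\,\frac wm\qquad\text{for all }|x|\le Mm .$$

It matters here that $C_4$ does not depend on $M$. We fix $K$ by taking $M=\max(2,C_3C_4)$.

### 3.3. Hitting a prescribed value

We now prove Proposition 4. The first task is to choose the boxes that will adjust the imbalance.

Set $Z_0=U_0=\mathcal P$. If $Z_{j-1}$ contains a pair, choose one of maximal weight $\mu_j=q(Z_{j-1})$. Let $Z_j$ be its core with the larger value of $q$, and let $U_j$ be the other core. We call stage $j$ vertical or horizontal according to this pair. Stage $0$ is vertical if $\mathcal P$ is wide, and horizontal otherwise. The construction stops at a box $Z_J$ containing no pair, and we set $\mu_{J+1}=1$. By our choices,
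$$|U_j|\ge\mu_j\quad(1\le j\le J),\qquad q(U_j)\le\mu_{j+1}\quad(0\le j\le J). \tag{3.4}$$
These inequalities are what leaves no gap between the scales.

Write $N_j=|Z_j|$ and $N_{-1}=N$. Each of the six boxes of stage $j\ge1$ has at least $c_2N_j^2/N_{j-1}$ points. Five of them are disjoint from $Z_j$, so $N_j\le(1-c)N_{j-1}$, and $J=O(\log N)$.

We use $K$ copies of the process for stage $0$, of the kind given by its direction. We use $K$ further copies of $D$ for all vertical stages $j\ge1$, and $K$ copies of $D^*$ for all horizontal stages $j\ge1$. Their sum is $\Sigma$.

Consider one of the copies of $D$ assigned to the vertical stages. We follow a *current part*, initially $\mathcal P$, through these stages. On reaching stage $j$, the current part contains $Z_{j-1}$. It is contained in $Z_{j'-1}$, where $j'$ is the previous vertical stage with $j'\ge1$ (take $j'=1$ if there is none).

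We require the first point of the current part to lie in $A_1$. We then require the first point of the part above it to lie in $A_1'$, and continue in the same way with $A_2$ and $A_2'$. Each of these four requirements has conditional probability at least $c_2(N_j/N_{j'-1})^2$. They create a part containing $U_j$ and a part containing $Z_j$, both inside $Z_{j-1}$. The second becomes the current part. The first satisfies the hypothesis of Section 3.2, by tightness. We require it to be prepared, which has probability at least $c\,|U_j|/N_{j-1}\ge c\,(N_j/N_{j-1})^2$.

The horizontal stages are treated in the same way. For the copies assigned to stage $0$, we require $\mathcal P$ itself to be prepared. In the product of all these probabilities, each ratio $N_i/N_{i-1}$ appears a bounded number of times, and there are $O(\log N)$ constant factors. The event $\mathcal E$ that all requirements hold therefore has probability at least $N^{-C}$.

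On $\mathcal E$, reveal everything except the first points of the prepared parts. Distinct parts evolve independently, so that
$$\Sigma=X+\sum_{j=0}^J\sum_{k=1}^KV_{j,k}.$$
Here $X$ is known and $|X|\le3KN$. The variables $V_{j,k}$ are conditionally independent and satisfy (3.3) with $m=|U_j|$. By Lemma 5 and (3.4), the corresponding value of $s$ is at most
$$w_j\equiv\min(|U_j|,\,C_3\mu_{j+1}).$$
Choose $x_0$ such that $\mathcal E\cap\{|X-x_0|\le N\}$ still has probability at least $N^{-C}$, and work on this event.

Let $|x-x_0|\le N$. The initial error $x-X$ is at most $2N\le M|U_0|$ in absolute value. Reveal the stages in increasing order. If the error before stage $j$ is at most $M|U_j|$, Lemma 6 reduces it to at most $C_4w_j$ with probability at least $c\,w_j/|U_j|$. For $j<J$, the new error is at most
$$C_3C_4\,\mu_{j+1}\le M|U_{j+1}|,$$
so the next stage can proceed. After stage $J$, the error is at most $C_3C_4$.

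For $j<J$, the probability of success is at least $c\,\mu_{j+1}/N_{j-1}\ge c\,(N_{j+1}/N_{j-1})^2$. For $j=J$, it is at least $c/N$. The product of these bounds is at least $N^{-C}$, which proves (3.1). ∎

## 4. Comparison of meander numbers

### 4.1. From one size to an interval of sizes

Fix an odd $N\ge200$ and set $n_0=(N+1)/2$. Call an order $n$ *cheap* if
$$-\log m_n\le C\,(F(N)+\log N),$$
where we allow $C$ to increase a bounded number of times. By supermultiplicativity, a sum of boundedly many cheap orders is cheap. The order $1$ is cheap.

Apply Proposition 4 to every map of $\mathcal B_N$, and round each $x_0$ to an integer. A fraction at least $c/N$ of the maps share the same $x_0$ and the same numbers of copies of $D$ and $D^*$.

Let $|x-x_0|\le N-1$. The $3K$ imbalances take at most $(2N)^{3K}$ joint values. Some tuple $(d_k)$ with $|\sum_kd_k-x|\le C$ therefore has probability at least $N^{-C}$, on average over $\mathcal B_N$. In particular, $p_N(d_k)\ge N^{-C}$ for each $k$. By (2.4), each order $n_0+d_k/2$ is cheap, and so is their sum, which lies within $C$ of $3Kn_0+x/2$.

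Let $x$ vary, and fill the bounded gaps by adding the order $1$. For $N$ large, we obtain an interval of cheap orders $[a,a+\lfloor n_0/2\rfloor]$ with $1\le a\le Cn_0$. The sums of $j$ of its elements fill the interval $[ja,j(a+\lfloor n_0/2\rfloor)]$, and consecutive such intervals overlap once $j$ exceeds a constant. There is thus an absolute constant $\Gamma\ge1$ such that
$$-\log m_n\le C\,(F(N)+\log N)\qquad\text{for all } n\in[\Gamma n_0,\,100\,\Gamma n_0]. \tag{4.1}$$

### 4.2. Proof of the theorem and of the corollary

Let $n\le n'$. If $n$ is bounded, then (1.2) holds because $m_n>0$ and $m_{n'}/n'\le1/2$. Otherwise, apply Lemma 3 to the size $2n'-1$, with $k=\lfloor n/(3\Gamma)\rfloor$. It gives a size $N''$ such that $n_0=(N''+1)/2$ lies in $[k/8,\,2k+1]$ and
$$F(N'')\le-4\log m_{n'}+C\log n'.$$
Since $n\in[\Gamma n_0,100\,\Gamma n_0]$, inequality (4.1) applied at $N''$ gives (1.2). ∎

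In the corollary, (a) clearly implies (b) and (c). To deduce (a) from (b), apply (1.2) with $n'$ the first term of the sequence that is at least $n$. For large $n$, this term is at most $n^A$.

Assume (c), and take $t=1-1/x$ with $x$ large. Since $m_n\le1$, the terms with $n\le x^{1/(2k+2)}$ contribute at most $x^{1/2}$, and those with $n>x^2$ contribute $o(1)$. Some $n$ between these bounds thus satisfies $n^km_n\ge1/(2x)$, hence $m_n\ge n^{-3k-3}$. This gives (b).

Finally, if $m_{n'}\ge(n')^{-A}$, then (1.2) gives $m_n\ge n^{-2C(A+1)}$ for all $n\in[\sqrt{n'},n']$. This proves the last assertion. ∎

## 5. Discussion and conclusion

We have shown that $-\log m_n$ is increasing up to a constant factor and a logarithmic error. A superpolynomial deficit at one size thus persists at all larger sizes in any polynomial range. In particular, the singularity predicted in [2] for the generating function would by itself imply a power-law lower bound for every meander number.

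What is missing for an unconditional bound is one good size in each range $[x,x^A]$. Inequality (2.3) alone cannot provide it. It expresses a concavity of $F$, which is compatible with $F(N)=N^\beta$ for $0<\beta<1$. It would be natural to cut a meander into three or more strips and to double each strip along both of its sides. A strip doubled in this way is a cylinder, however, and closed curves may wind around it, so that it need not be a meander.

Proposition 4 concerns arbitrary permutations, and the parity conditions enter only through the words of Section 2.2. The method should therefore apply to other families of bipolar orientations which are stable under gluing, reflection and duality. It does not apply to polyominoes, for which we know no analogue of Lemma 2.

## Appendix A. Proof of Lemma 5

We use the Marcus–Tardos theorem [13] with an exponential constant [14,15], in the following form. A $g$-*grid* in a $0/1$ matrix is a division of its rows and of its columns into $g$ consecutive groups, such that each of the $g^2$ blocks contains a $1$.

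> An $a\times a'$ matrix with no $g$-grid has at most $2^{10g}(a+a')$ entries equal to $1$.

The alternative between pairs and long monotone chains is in the spirit of Vatter's theorem on layered permutations [16].

**Constants and levels.** Fix an integer $h\ge3000$, and set
$$\Theta=2^{3000},\qquad \eta=c_12^{-h-6},\qquad C_2=\max(9\Theta,1/\eta),\qquad c_2=\min(\eta,2^{-5h-1}).$$
Let $U$ be wide, with $m$ points, and let $q=q(U)$. Let $k_*=\lceil\log_2q\rceil+C$, with $C$ so large that
$$2^{k_*-5h}>200q,\qquad \eta\,2^{k_*-2h}>200q. \tag{A.1}$$
If $m\le 120\cdot2^{k_*}/(\eta c_1)$, it suffices to take $\lceil c_1m\rceil$ points in each of the six boxes which make $U$ wide. We assume from now on that $m$ is larger.

Replace the coordinates by their ranks $0,\dots,m-1$ in $U$. A *strip* of level $k$ is a vertical or horizontal band over a dyadic interval of length $2^k$. It contains at most $2^k$ points. A *cell* is the intersection of a vertical and a horizontal strip of the same level.

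Let $2^{k_0-1}<m\le2^{k_0}$. As long as $k_i\ge k_*$, define
$$h_i=h+\Big\lfloor\tfrac1{10}\min(k_0-k_i,\ k_i-k_*)\Big\rfloor,\qquad k_{i+1}=k_i-h_i,$$
and set
$$B_i=2^{h_i},\qquad \tau_i=2^{k_i}B_i^{-5},\qquad n_i=2^{k_0-k_i}.$$
Let $k_r<k_*$ be the last level. The definition of $h_i$ gives:

* $4B_i^{1/2}\le B_{i+1}$ for $i+1<r$, and $h_{r-1}\le2h$;
* each value of $h_i$ occurs at most twice, so that $\sum_iB_i^{-2}\le3\cdot4^{-h}$;
* $\tau_i\ge2^{k_*-5h}>200q$, and $\tau_i\ge c_24^{k_i}/m$.

**Strips contain no large grid.** Let $\ell=\lfloor h_i/160\rfloor$ and $g=4\ell$, so that $2^{10g}\le B_i^{1/4}$. We claim that no rectangle inside a strip of level $k_i$ can be divided into $g\times g$ boxes with at least $\tau_i$ points each.

Suppose that it can, and group these boxes into $4\times4$ blocks of side $\ell$. In each block, start from a central box. As long as one of its eight neighbours has more than $\Theta$ times as many points, move to that neighbour. No box has more than $B_i^5\tau_i$ points, so there are at most $h_i/600\le\ell/2-2$ moves. We therefore stop at a box $U'$ whose eight neighbours lie in the block and have at most $\Theta|U'|$ points each.

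The box $U'$ is wide or tall. With two opposite diagonal neighbours, it forms a vertical unit in the first case and a horizontal unit in the second.

Consider the blocks $P_1,P_2,P_3,P_4$ in positions $(1,3),(2,4),(3,1),(4,2)$. They satisfy
$$P_1\prec P_2,\qquad P_3\prec P_4,\qquad P_1\cup P_2\lhd P_3\cup P_4 .$$
If the boxes found in $P_1$ and $P_2$ are both wide, we obtain a vertical pair, and likewise for $P_3$ and $P_4$. Otherwise each of these two couples supplies a tall box, and we obtain a horizontal pair. The size condition holds because $\tau_i\ge c_24^{k_i}/m$. The weight is at least $\tau_i>q$, contrary to the definition of $q$. This proves the claim.

**Most points lie in few cells.** Declare the single cell of level $k_0$ *live*. A cell of level $k_{i+1}$ is live if it lies in a live cell of level $k_i$ and has at least $\tau_i$ points. Let $L_i$ be the number of live cells of level $k_i$. We show by induction that
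$$L_i\le B_in_i\quad\Longrightarrow\quad L_{i+1}\le4B_i^{1/2}\,n_{i+1}. \tag{A.2}$$

For a vertical strip of level $k_i$, form the matrix whose rows are its live cells and whose columns are its $B_i$ sub-strips. Put a $1$ where the cell and the sub-strip share a live subcell. By the claim, this matrix has no $g$-grid. Summing over the $n_i$ strips, the total number of entries $1$ is at most
$$B_i^{1/4}(B_in_i+L_i)\le2B_i^{1/4}n_{i+1}.$$
The same bound holds for horizontal strips.

Now consider, inside each live cell, the matrix of its live subcells, with empty rows and columns deleted. This matrix has no $g$-grid either. The total number of rows and columns of all these matrices is at most $4B_i^{1/4}n_{i+1}$, by the two bounds just obtained. A further application of the Marcus–Tardos theorem gives (A.2).

At step $i$, at most $L_iB_i^2\tau_i\le2m\,B_i^{-2}$ points leave the live cells. The total loss is thus at most $c_1m/8$. Moreover, $L_r\le2^{h+2}n_r$.

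Set $w=2^{k_r}$, so that $2^{k_*-2h}\le w<2^{k_*}$. Call a cell of level $k_r$ *heavy* if it has at least $\eta w$ points. The live cells which are not heavy carry at most $2^{h+3}\eta m=c_1m/8$ points. Hence all but $c_1m/4$ points lie in heavy cells.

**Extracting the chain.** By (A.1), a heavy cell has more than $200q$ points, so it is wide or tall. It is automatically tight, since a strip has at most $w$ points. A $\lhd$-chain of six tall heavy cells would therefore be a horizontal pair of weight greater than $q$. No such chain exists. Likewise, there is no $\prec$-chain of six wide heavy cells.

Take the bounding rectangles of the six boxes which make $U$ wide. In each of them, the heavy cells entirely contained in the rectangle carry at least
$$c_1m-c_1m/4-4w\ \ge\ c_1m/2$$
points. The six rectangles form a $\lhd$-chain, so one of them contains no tall heavy cell. It then contains at least $c_1m/(2w)$ wide heavy cells.

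A strip contains at most $1/\eta$ heavy cells. We may thus select at least $\eta c_1m/(4w)$ of these cells in distinct rows and columns. They contain no $\prec$-chain of six, so they split into five $\lhd$-chains. The longest has
$$\nu\ \ge\ \frac{\eta c_1m}{20w}\ \ge\ 6$$
cells. Taking $s=\lceil\eta w\rceil\le Cq$ points in each of them proves the lemma. The tall case is symmetric. ∎

## Appendix B. Proof of Lemma 6

Rescale so that $m=1$, and split the variables into two groups of sizes $K_1$ and $K_2$.

The sum $\Sigma_2$ of the second group has a standard deviation $\sigma$ between $\sqrt{K_2/A_0}$ and $A_0\sqrt{K_2}$. By the Berry–Esseen theorem [17, Ch. V], its distribution function is within $CA_0/\sigma$ of the Gaussian one. There is thus a constant $\rho$, depending only on $A_0$, such that
$$\mathbb P(|\Sigma_2-x|\le\rho)\ge c/\sigma\qquad\text{for }|x|\le M, \tag{B.1}$$
as soon as $K_2\ge A_0(M+\rho)^2$.

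To each variable of the first group, add an independent variable uniform on $[-w/2,w/2]$. The resulting variables are centred and bounded by $A_0+1$. Their variances are at least $1/A_0$ and their densities are at most $A_0$. Their characteristic functions therefore satisfy
$$|\varphi(t)|\le e^{-c\min(t^2,1)},\qquad \int|\varphi|^2\le2\pi A_0 .$$
By Fourier inversion, the density of their normalized sum converges uniformly to the Gaussian density as $K_1\to\infty$, uniformly over such variables [17, Ch. VII].

We may thus fix $K_1$, depending only on $A_0$, so that the density of their sum is at least $c$ on $[-\rho-1,\rho+1]$. The added variables change the sum by at most $K_1w/2$. Hence the sum $\Sigma_1$ of the first group satisfies
$$\mathbb P\big(|\Sigma_1-x'|\le(K_1+1)w\big)\ge cw\qquad\text{for }|x'|\le\rho. \tag{B.2}$$
Combining (B.1) with (B.2) at $x'=x-\Sigma_2$ proves the lemma, with $K=K_1+K_2$ and $C_4=K_1+1$. ∎
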